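\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hr}{\hat{\rho}}

\title{Genus, homology and longitudes of virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim determined which pairs of elements of a group $G$ are the images of
the meridian and longitude under a surjection from a virtual knot group.
We show that every such pair is realized by a virtual knot of genus at
most one, which is best possible. More generally, we determine the
representations of the supporting surface that can accompany a given pair.

We then ask which second homology groups the realizing knots can have. We
answer this when a suitable power of the image of the meridian normally
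generates $G$, and for the symmetric and alternating groups of degree at
least eight. An example shows that the same answer fails for general $G$.

Finally, we construct a virtual knot group with trivial second homology
that is not the group of any virtual knot with trivial longitude. This
answers a question of Kim in the negative.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Virtual knots were introduced by Kauffman~\cite{kauffman}, and their groups
were characterized by Kim~\cite{kim} and by Silver and Williams~\cite{sw}.
Like a classical knot, a virtual knot $K$ has a group $\Pi_K$ containing a
meridian $m$ and a longitude $l$. Unlike a classical knot group, $\Pi_K$
may have nonzero second homology, and it may be nonabelian although $l=1$.
This paper concerns the relations among the peripheral pair, the second
homology, and the genus of a surface that carries $K$.

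Fix a finitely generated group $G$ that is normally generated by an element
$\mu$. Call $\lambda\in G$ \emph{realized} by $K$ if some surjection
$\Pi_K\to G$ takes $(m,l)$ to $(\mu,\lambda)$. The elements realized by
classical knots were found by Edmonds and Livingston~\cite{el} for
symmetric groups and by Johnson and Livingston~\cite{jl} in general. Kim
proved that virtual knots realize exactly the elements of $G'$ that commute
with $\mu$. The classical theorem has since been extended to
links~\cite{kl}, and Kim's methods to marked Gauss diagrams~\cite{bns}.
Kim's construction controls neither the genus of the knot nor the homology
of its group.

Our first result settles the question of genus for every $G$. To $\lambda$
we attach a Pontryagin product $\omega(\lambda)$ in the second homology of
an auxiliary group $\hG$. Theorem~\ref{thm:surface} says that a
representation of a surface group in $\hG$ comes from a knot in the
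thickened surface realizing $\lambda$ exactly when it represents
$\omega(\lambda)$. It follows that every realizable element is realized in
the thickened torus. It is also realized by an almost classical knot in the
sense of~\cite{bghnw}.

Our second result concerns homology. The group $H_2(\Pi_K)$ is cyclic. Kim
recorded examples of infinite order and of order two, due to
Gordon~\cite{gordon} and to Brunner, Mayland and Simon~\cite{bms}, and left
the other orders open. For the second homology of groups of knotted
surfaces, see Litherland~\cite{litherland} and Kanenobu and
Kazama~\cite{kk}. All finite orders are in fact supplied by the generalized
knot groups of Kelly~\cite{kelly} and Wada~\cite{wada}. The problem we
study is to prescribe the order and the homomorph at the same time. Let $e$
be the order of $\omega(\lambda)$. Theorem~\ref{thm:homology} shows that
the groups $H_2(\Pi_K)$ of the knots realizing $\lambda$ are precisely the
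$\bbz/n$ with $e\mid n$, provided that $\mu^e$ normally generates $G$, or
that $G$ is $S_k$ or $A_k$ with $k\ge8$. One would like this to hold for
all $G$, but Section~\ref{sec:infinite} gives a counterexample. We do not
determine the possible orders for an arbitrary group.

Our last result concerns the group itself rather than its homomorphs. Kim
showed that $l=1$ implies $H_2(\Pi_K)=0$, and asked whether every virtual
knot group with $H_2=0$ belongs to some virtual knot with trivial
longitude. Theorem~\ref{thm:trivial} says that this is false. The
obstruction comes from cohomology with twisted coefficients.

\section{Virtual knot groups}
\label{sec:group}
\subsection{Conventions}
We write $u^v=v^{-1}uv$, and $Z(g)$ for the centralizer of $g$. We set
$\bbz/0=\bbz$. If $g$ and $h$ commute in a group $\Gamma$, their
\emph{Pontryagin product} $\langle g,h\rangle\in H_2(\Gamma)$ is the image
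of the fundamental class under the corresponding map $\bbz^2\to\Gamma$. It
is alternating and invariant under simultaneous conjugation, and
$h\mapsto\langle g,h\rangle$ is a homomorphism on $Z(g)$.

We use two facts from~\cite[Sections 3 and 5]{kim}. First, the groups of
virtual knots are the groups with a cyclic Wirtinger presentation
\begin{equation}
\label{eq:cyclic}
\langle\, t_1,\ldots,t_r\mid t_{i+1}=t_i^{w_i},\ i\in\bbz/r\,\rangle .
\end{equation}
The meridian is $m=t_1$, and the longitude is $l=w_1\cdots w_r\,m^{-p}$,
with $p$ chosen so that $l\in\Pi_K'$. A Gauss diagram gives such a
presentation in which each $w_i$ is a single letter. Second, $m$ and $l$
commute and $\langle m,l\rangle$ generates $H_2(\Pi_K)$.

For a classical knot $J$ we denote the group, meridian and longitude by
$\pi_J$, $m_J$ and $l_J$. Recall that $H_2(\pi_J)=0$.

\subsection{Recognizing a virtual knot group}
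The following rewriting of presentations is in the spirit of
Simon~\cite{simon} and Kim~\cite{kim}.

\begin{lem}
\label{lem:presentation}
Let $F$ be free on $x=y_0,y_1,\ldots,y_r$, and let $u\in F$. For
$1\le i\le r$, let $w_i$ lie in the normal closure in $F$ of
$y_0,\ldots,y_{i-1}$. Then
\[
\langle\, y_0,\ldots,y_r\mid y_i=w_i\ (1\le i\le r),\ [x,u]=1\,\rangle
\]
is the group of a virtual knot with meridian $x$ and longitude $ux^{-p}$
for some $p$.
\end{lem}

\begin{proof}
Write $w_i$ as a product of conjugates of the $y_j^{\pm1}$ with $j<i$, and
replace each such $y_j$, $j\ge1$, by $w_j$. Doing this for $i=1,\ldots,r$
in turn makes every $w_i$ a product of conjugates of $x^{\pm1}$. Let
$x^{v_1},\ldots,x^{v_s}$ be the conjugates that occur. Introduce generators
$x_j=x^{v_j}$ and eliminate $y_1,\ldots,y_r$. This gives
\[
\langle\, x_0,\ldots,x_s\mid x_j=x_0^{v_j}\ (1\le j\le s),\
[x_0,u]=1\,\rangle,
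\]
where $x_0=x$, and $u$ and the $v_j$ are now words in $x_0,\ldots,x_s$. Put
$v_0=1$, $v_{s+1}=u$ and $x_{s+1}=x_0$. The relations are equivalent to
$x_{j+1}=x_j^{v_j^{-1}v_{j+1}}$ for $0\le j\le s$. This has the
form~\eqref{eq:cyclic}, and the product of the conjugating words is $u$.
\end{proof}

\subsection{Knots in thickened surfaces}
Let $\Sigma$ be a closed connected oriented surface and let $I=[0,1]$. A
knot $K\subset\Sigma\times I$ has a diagram on $\Sigma$, and so defines a
virtual knot. Every virtual knot arises in this way, and its \emph{genus}
is the least possible genus of $\Sigma$. The virtual knots of genus zero
are the classical ones. A virtual knot is \emph{almost classical} if it has
a null-homologous representative in some $\Sigma\times I$.

By~\cite{kamada}, $\Pi_K$ is obtained from the fundamental group of the
exterior of $K$ by killing $\pi_1(\Sigma\times1)$. The bottom surface
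$\Sigma\times0$ gives a homomorphism
\[
\beta_K\colon\pi_1(\Sigma)\to\Pi_K,
\]
defined up to conjugation. It sends a loop to the product, with signs, of
the generators of the arcs that the loop crosses.

Orient the boundary torus of $K$ by its meridian and a parallel. In the
exterior it is homologous to $\pm(\Sigma\times0-\Sigma\times1)$, with a
sign that does not depend on $K$. Let $[\Sigma]$ be the fundamental class
multiplied by this sign. Map the exterior to $K(\Pi_K,1)$. The map is
null-homotopic on $\Sigma\times1$, so
\begin{equation}
\label{eq:bottom}
(\beta_K)_*[\Sigma]=\langle m,l\rangle\in H_2(\Pi_K).
\end{equation}

\section{Peripherally specified homomorphs}
\label{sec:peripherally}
\subsection{Realizable elements}
Throughout, $G$ is a finitely generated group with normal generator $\mu$,
and $\Lambda=G'\cap Z(\mu)$. We start from two known results.

\begin{thm}
\emph{\cite{kim}}
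An element of $G$ is realized by a virtual knot if and only if it lies in
$\Lambda$.
\end{thm}

\begin{thm}
\emph{\cite{jl}} \label{thm:jl}
Suppose that $G/G'$ is trivial or infinite cyclic. Then $\lambda$ is
realized by a classical knot if and only if $\lambda\in G''\cap Z(\mu)$ and
$\langle\mu,\lambda\rangle=0$ in $H_2(G)$.
\end{thm}

For other $G$ the theorem of~\cite{jl} has a third condition, in a quotient
of $H_3(G/G')$. We avoid it by passing to
\[
\hG=G'\rtimes\langle t\rangle,\qquad g^t=g^\mu\quad(g\in G'),
\]
where $t$ has infinite order. This group maps onto $G$ by
$gt^i\mapsto g\mu^i$.

\begin{lem}
\label{lem:lift}
The group $\hG$ is finitely generated, is normally generated by $t$, and
has commutator subgroup $G'$. Moreover $\Lambda\subset G''$, and inclusion
induces an isomorphism
\[
H_2(G')/(t-1)H_2(G')\cong H_2(\hG).
\]
A homomorphism $\rho\colon\Pi_K\to G$ with $\rho(m)=\mu$ has a unique lift
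$\hr\colon\Pi_K\to\hG$ with $\hr(m)=t$. The lift agrees with $\rho$ on
$\Pi_K'$, and it is onto if and only if $\rho$ is onto.
\end{lem}

\begin{proof}
The group $G$ is generated by $\mu$ and finitely many elements of $G'$. The
conjugates of these elements by the powers of $\mu$ generate a normal
subgroup with cyclic quotient, so they generate $G'$. Modulo the normal
subgroup $[G',\mu]$, the normal generator $\mu$ is central. Hence
$[G',\mu]=G'$, and the first assertion follows.

Thus $G'/G''$ is a finitely generated $\bbz[t^{\pm1}]$-module on which
$t-1$ is surjective, and therefore injective. This gives
$\Lambda\subset G''$ and, by the Wang sequence, the isomorphism. Finally,
$\Pi_K=\Pi_K'\rtimes\langle m\rangle$, and the lift is
$\hr(gm^i)=\rho(g)t^i$. If $\rho$ is onto, it maps $\Pi_K'$ onto $G'$.
\end{proof}

Define a homomorphism
\[
\omega\colon\Lambda\to H_2(\hG),\qquad
\omega(\lambda)=\langle t,\lambda\rangle .
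\]
Theorem~\ref{thm:jl}, applied to $\hG$, gives
\begin{equation}
\label{eq:classical}
\text{$\lambda\in\Lambda$ is realized by a classical knot}
\iff\omega(\lambda)=0.
\end{equation}
If $G$ is perfect, then $\hG\cong G\times\bbz$, and $\omega(\lambda)$ is
simply $\langle\mu,\lambda\rangle\in H_2(G)=H_2(\hG)$.

Here is the extension to an arbitrary surface.

\begin{thm}
\label{thm:surface}
Let $\lambda\in\Lambda$, and let $\psi\colon\pi_1(\Sigma)\to\hG$ be a
homomorphism. The following are equivalent.
\begin{enumerate}
\item There are a knot $K\subset\Sigma\times I$ and a surjection
$\rho\colon\Pi_K\to G$ such that $\rho(m)=\mu$, $\rho(l)=\lambda$, and
$\hr\circ\beta_K$ is conjugate to $\psi$.
\item $\psi_*[\Sigma]=\omega(\lambda)$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:genus}
Every $\lambda\in\Lambda$ is realized by a knot in the thickened torus. The
least genus of a virtual knot realizing $\lambda$ is $0$ if
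$\omega(\lambda)=0$, and is $1$ otherwise.
\end{cor}

\begin{proof}
Let $\psi$ send a suitably ordered basis of $\pi_1(T^2)$ to $(t,\lambda)$,
and use~\eqref{eq:classical}.
\end{proof}

\begin{cor}
Every $\lambda\in\Lambda$ is realized by an almost classical knot. If $G$
is perfect, it is realized by a null-homologous knot in the thickened
torus.
\end{cor}

\begin{proof}
The exponent sum of $\beta_K(\gamma)$ is, up to sign, the intersection
number of $\gamma$ with the diagram. Hence $K$ is null-homologous exactly
when $\psi$ has image in $G'$. By Lemma~\ref{lem:lift}, $\omega(\lambda)$
comes from $H_2(G')$, so it is represented by a map of a connected surface
to $K(G',1)$. If $G$ is perfect, use the torus given by $(\mu,\lambda)$.
\end{proof}

\subsection{Colored diagrams}
Let $C$ be the conjugacy class of $t$ in $\hG$. A \emph{coloring} of an
oriented link diagram on $\Sigma$ labels its arcs by elements of $C$ so
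that the Wirtinger relations hold. Reading the colors along loops gives a
homomorphism $\pi_1(\Sigma)\to\hG$, which we call the \emph{monodromy} and
consider up to conjugation.

The next proof combines the associated group of a quandle,
see~\cite{eisermann}, with the transversality argument of Fenn, Rourke and
Sanderson~\cite{frs}.

\begin{lem}
\label{lem:link}
If $\psi_*[\Sigma]=\omega(\lambda)$ for some $\lambda\in\Lambda$, then
$\psi$ is the monodromy of a colored link diagram on $\Sigma$, possibly
empty.
\end{lem}

\begin{proof}
Let
\[
A=\langle\, x_a\ (a\in C)\mid x_b^{-1}x_ax_b=x_{a^b}\ (a,b\in C)\,\rangle,
\]
and let $p\colon A\to\hG$ be the surjection $x_a\mapsto a$. For every
$g\in A$ we have $g^{-1}x_ag=x_{a^{p(g)}}$. It follows that $\ker p$ is
central, and that any preimage of $\lambda$ commutes with $x_t$. The map
$\bbz^2\to\hG$ defined by $(t,\lambda)$ therefore lifts to $A$, so the
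class $\alpha\in H^2(\hG;\ker p)$ of the extension vanishes on
$\omega(\lambda)$. Hence $\psi^*\alpha=0$ in
$H^2(\Sigma;\ker p)\cong\ker p$, and $\psi$ lifts to $A$.

Represent the lift by a map $f$ from $\Sigma$ to the presentation complex
of $A$. Each $2$-cell is a square. One pair of opposite sides is labeled
$x_b$, and the other pair is labeled $x_a$ and $x_{a^b}$. In each square
join the midpoints of opposite sides, and let the segment joining the sides
labeled $x_b$ pass over the other.

After a homotopy, $f$ is transverse to the cell structure. This means that
$\Sigma$ consists of disks mapped homeomorphically to $2$-cells, bands
projected to $1$-cells, and regions mapped to the vertex. The preimage of
the segments and the midpoints of the edges is then a link diagram. The
directions of the edges coorient it, and so orient it. Their labels color
it, and the monodromy is $\psi$.
\end{proof}

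To pass from links to knots we use the band construction of
Johnson~\cite{johnson}.

\begin{lem}
\label{lem:knot}
The monodromy of a colored link diagram on $\Sigma$ is also the monodromy
of a colored knot diagram whose colors include $t$ and generate $\hG$.
\end{lem}

\begin{proof}
Colorings are carried along by Reidemeister moves, and by a band move
between adjacent, oppositely directed strands of the same color. None of
these changes the monodromy. Choose a finite generating set $C_0\subset C$
of $\hG$ containing $t$, and add a small split circle of each color in
$C_0$.

Suppose that there are two different components. Choose an arc on each,
with colors $a$ and $a^g$, and write $g$ as a word in $C_0$. Push a finger
out of the first arc by second Reidemeister moves. For each letter of $g$
in turn, pass the finger under a strand of that color, in the direction
dictated by the exponent. Pass it over every other strand that it meets.
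The tip then has color $a^g$.

Bring the tip next to the second arc, add a curl if the directions require
one, and perform a band move. The number of components drops by one, and
all the colors in $C_0$ are still present. Repeat until one component
remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}.]
By~\eqref{eq:bottom}, (1) implies (2). Assume (2). Lemmas~\ref{lem:link}
and~\ref{lem:knot} give a knot $K_0\subset\Sigma\times I$ and a surjection
$\Pi_{K_0}\to\hG$ that has monodromy $\psi$ and sends a meridian to $t$.
Let $\lambda_0\in\Lambda$ be the image of the corresponding longitude.
By~\eqref{eq:bottom},
$\omega(\lambda_0)=\psi_*[\Sigma]=\omega(\lambda)$.

By~\eqref{eq:classical}, a classical knot $J$ realizes
$\lambda_0^{-1}\lambda$. Tie a small colored copy of $J$ into the arc of
$K_0$ colored $t$, and put the base point just after it. The monodromy is
unchanged, and the longitude now maps to
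$\lambda_0\cdot\lambda_0^{-1}\lambda=\lambda$.
\end{proof}

\section{The second homology group of a realizing knot}
\label{sec:homology}
\subsection{The possible orders}
For $\lambda\in\Lambda$, let $\mathcal N(\lambda)$ be the set of integers
$n\ge0$ such that $\lambda$ is realized by a virtual knot $K$ with
$H_2(\Pi_K)\cong\bbz/n$. Let $e$ be the order of $\omega(\lambda)$, with
$e=0$ if the order is infinite. By~\eqref{eq:classical}, a positive $e$ is
the least exponent for which $\lambda^e$ is realized by a classical knot.

\begin{thm}
\label{thm:homology}
The set $\mathcal N(\lambda)$ contains $0$ and consists of multiples of
$e$. It is the set of all nonnegative multiples of $e$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $\mu^e$ normally generates $G$;
\item[(b)] $G=S_k$ or $G=A_k$ with $k\ge8$, and $\mu$ is any normal
generator.
\end{enumerate}
\end{thm}

Case (a) covers every $G$ when $e=1$, and every simple $G$ when
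$\mu^e\ne1$. The proof uses two constructions of virtual knots.

\subsection{Roots of the meridian}
Let $J'$ be the trefoil and let $n\ge1$. Its peripheral subgroup
$P\cong\bbz^2$ has index $n$ in a free abelian group $\widetilde P$ with
basis $x,l_{J'}$, where $x^n=m_{J'}$. The generalized knot group
of~\cite{kelly,wada} is
\[
G_n(J')=\pi_{J'}*_P\widetilde P .
\]
The map $H_2(P)\to H_2(\widetilde P)$ is multiplication by $n$, and
$H_2(\pi_{J'})=0$. By the Mayer--Vietoris sequence,
$\langle x,l_{J'}\rangle$ has order exactly $n$ in $H_2(G_n(J'))$.

\begin{lem}
\label{lem:root}
Let $J$ be a classical knot, and let $e$ and $n$ be positive integers with
$e\mid n$. Then
\[
B=\langle\, x,\pi_J,\pi_{J'}\mid m_J=x^e,\ m_{J'}=x^n,\
[x,l_Jl_{J'}]=1\,\rangle
\]
is the group of a virtual knot with meridian $x$ and longitude
$l=l_Jl_{J'}$. The longitude has infinite order, and $H_2(B)\cong\bbz/n$.
\end{lem}

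\begin{proof}
Omitting one Wirtinger relation gives a presentation
$\pi_J=\langle\, m_J,z_1,\ldots,z_r\mid z_i=m_J^{v_i}\,\rangle$, and
likewise for $J'$. So Lemma~\ref{lem:presentation} applies to $B$.

The element $x^n$ is a power of both $m_J$ and $m_{J'}$. Hence it commutes
with $l_J$ and $l_{J'}$, and
\[
n\langle x,l\rangle=\langle x^n,l\rangle
=\langle x^n,l_J\rangle+\langle x^n,l_{J'}\rangle .
\]
The last two terms come from $H_2(\pi_J)$ and $H_2(\pi_{J'})$, so they
vanish. On the other hand, abelianizing $\pi_J$ defines a map
$B\to G_n(J')$ that sends $(x,l)$ to $(x,l_{J'})$. Thus $l$ has infinite
order, and the generator $\langle x,l\rangle$ of $H_2(B)$ has order exactly
$n$.
\end{proof}

\subsection{Satellites}
Let $V$ be a solid torus, and let $a,b\in\pi_1(\partial V)$ be its meridian
and a longitude.

\begin{lem}
\label{lem:satellite}
Let $K\subset V$ be a knot that is not contained in a ball. Let $B$ be the
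group of a virtual knot whose meridian is $m_1$ and whose longitude $l_1$
has infinite order. Then
\[
\Pi=\pi_1(V\setminus K)*_{\{a=m_1,\ b=l_1\}}B
\]
is the group of a virtual knot whose meridian is the meridian of $K$ and
whose longitude is a parallel of $K$. Moreover $H_2(\Pi)\cong H_2(B)$.
\end{lem}

\begin{proof}
Embed $V$ in $S^3$ as the exterior of an unknot $O$ with meridian $b$.
Choose a diagram of $K\cup O$ in which $O$ does not cross itself. Let
$m=x_0,x_1,\ldots$ be the Wirtinger generators of $K$, and let
$b=y_0,y_1,\ldots$ be those of $O$. Then $a$ is a word in the $x_i$. The
Wirtinger relations can be written as
\[
x_i=m^{u_i},\qquad [m,u]=1,\qquad y_j=b^{v_j},\qquad [b,a]=1,
\]
where $i,j\ge1$ and $u$ is a parallel of $K$. The last relation corresponds
to a single crossing, so it follows from the others, and we omit it.

By~\eqref{eq:cyclic}, $B$ has generators $m_1=z_0,z_1,\ldots$ and relations
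$z_k=z_0^{w_k}$ $(k\ge1)$ and $[z_0,l_1]=1$. To present $\Pi$, combine the
two presentations and add $z_0=a$ and $b=l_1$. The relation $[z_0,l_1]=1$
is now redundant, since it says $[a,b]=1$. With the generators in the order
$m,x_i,z_0,z_k,b,y_j$, the remaining presentation has the form required by
Lemma~\ref{lem:presentation}.

The link $K\cup O$ is not split. Hence $V\setminus K$ is aspherical and
$\pi_1(\partial V)$ injects into its group. This subgroup also injects into
$B$. Consider the Mayer--Vietoris sequence of the amalgam. The map
$H_2(\partial V)\to H_2(V\setminus K)$ is an isomorphism. The map
$H_1(\partial V)\to H_1(V\setminus K)\oplus H_1(B)$ is injective, because
$(a,b)$ maps to $(0,1)$ in $H_1(V)$ and to $(1,0)$ in $H_1(B)$. Therefore
$H_2(B)\to H_2(\Pi)$ is an isomorphism.
\end{proof}

Theorem~\ref{thm:surface} supplies the pattern for a satellite. This lets
us replace $(t,\lambda)$ by another commuting pair with the same Pontryagin
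product.

\begin{prop}
\label{prop:replace}
Let $e\ge1$. Let $\xi\ne1$ and $\eta$ be commuting elements of $\hG$ with
$\langle\xi,\eta\rangle=\omega(\lambda)$. Suppose that for some classical
knot $J$ there is a homomorphism $\sigma\colon\pi_J\to\hG$ with
$\sigma(m_J)=\xi^e$ and $\sigma(l_J)=\eta$. Then $\mathcal N(\lambda)$
contains every positive multiple $n$ of $e$.
\end{prop}

\begin{proof}
Take $B$ as in Lemma~\ref{lem:root}. Extend $\sigma$ to $B$ by sending $x$
to $\xi$ and every Wirtinger generator of $\pi_{J'}$ to $\xi^n$. The
meridian and longitude of $B$ map to $\xi$ and $\eta$.

Let $a,b$ be a basis of $\pi_1(T^2)$ with $\langle a,b\rangle=[T^2]$. Apply
Theorem~\ref{thm:surface} with $\psi(a)=\xi$ and $\psi(b)=\eta$ to obtain
$K\subset T^2\times I$ and $\hr$. Attach a solid torus to $T^2\times1$ with
meridian $a$. The result is a solid torus $V$ with boundary $T^2\times0$,
meridian $a$ and longitude $b$, and $\Pi_K$ is a quotient of
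$\pi_1(V\setminus K)$. Since $a$ has nontrivial image in $\hG$, the knot
$K$ meets every meridian disk. So it does not lie in a ball.

After conjugating $\sigma$, the homomorphisms on $\pi_1(V\setminus K)$ and
$B$ agree on $\pi_1(\partial V)$. They define a surjection $\Pi\to\hG$ from
the group of Lemma~\ref{lem:satellite}, and $H_2(\Pi)\cong\bbz/n$. After a
further conjugation the meridian maps to $t$ and the longitude to
$\lambda t^j$ for some $j$. The longitude lies in $\Pi'$, so $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}.]
If $K$ realizes $\lambda$, then $\hr_*\langle m,l\rangle=\omega(\lambda)$.
So every element of $\mathcal N(\lambda)$ is a multiple of $e$.

To see that $0\in\mathcal N(\lambda)$, take a virtual knot group $\Pi_0$
with $H_2(\Pi_0)\cong\bbz$ (see~\cite{gordon} and~\cite[Section 6]{kim}),
with meridian $m_0$ and longitude $l_0$. Form
$G_1=(G'\times\Pi_0')\rtimes\langle t\rangle$, where $t$ acts as
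$(\mu,m_0)$. The argument of Lemma~\ref{lem:lift} shows that $G_1$ is
finitely generated and normally generated by $t$, with commutator subgroup
$G'\times\Pi_0'$. Let $K$ realize $(\lambda,l_0)$ in $G_1$. Projection to
$G$ shows that $K$ realizes $\lambda$. Projection to $\Pi_0$ shows that
$\langle m,l\rangle$ has infinite order. This also finishes the case $e=0$.

If $e=1$, then~\eqref{eq:classical} allows us to apply
Proposition~\ref{prop:replace} with $(\xi,\eta)=(t,\lambda)$.

Assume (a), with $e>1$. The cyclic group $G/G'$ is generated by $\mu^e$, so
it has finite order $d$ prime to $e$. Since $\mu^d\in G'$, the element
$t^d$ acts trivially on $H_2(G')$. Hence
\[
(t^e-1)H_2(G')=(t-1)H_2(G').
\]
The subgroup $\hG_e=G'\rtimes\langle t^e\rangle$ of $\hG$ is the group that
Lemma~\ref{lem:lift} associates to the pair $(G,\mu^e)$. That lemma shows
that $H_2(\hG_e)\to H_2(\hG)$ is an isomorphism. It sends
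$\langle t^e,\lambda\rangle$ to $e\,\omega(\lambda)=0$. By
\eqref{eq:classical} for $(G,\mu^e)$, some classical knot group maps to
$\hG_e$ with peripheral pair going to $(t^e,\lambda)$. Now apply
Proposition~\ref{prop:replace} with $(\xi,\eta)=(t,\lambda)$.

Assume (b). By Schur~\cite{schur}, $H_2(A_k)\cong\bbz/2$, and the lifts of
$(12)(34)$ and $(13)(24)$ to the double cover of $A_k$ do not commute. By
Lemma~\ref{lem:lift}, $H_2(A_k)\to H_2(\hG)$ is an isomorphism, so only
$e=2$ remains. Put
\[
\xi=(12)(34)(567),\qquad \eta=(13)(24).
\]
These commute, and
$3\langle\xi,\eta\rangle=\langle(12)(34),\eta\rangle\ne0$. Thus
$\langle\xi,\eta\rangle=\omega(\lambda)$. The $3$-cycle $\xi^2$ normally
generates the perfect group $A_k$, and $\langle\xi^2,\eta\rangle=0$.
Theorem~\ref{thm:jl} provides the knot $J$ needed in
Proposition~\ref{prop:replace}.
\end{proof}

Section~\ref{sec:infinite} shows that some hypothesis is needed in
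Theorem~\ref{thm:homology}. We do not know whether one is needed for
perfect groups. For instance, if $G=A_6$, $\mu=(123)$ and $\lambda=(456)$,
is $3\in\mathcal N(\lambda)$?

\section{Trivial longitudes}
\label{sec:trivial}
The following answers the question at the end of~\cite[Section 5]{kim}.

\begin{thm}
\label{thm:trivial}
There is a torsion-free virtual knot group $\Pi$ with $H_2(\Pi)=0$ such
that every virtual knot whose group is isomorphic to $\Pi$ has longitude of
infinite order.
\end{thm}

The example is given in Section~\ref{sec:counter}. The obstruction is a
peripheral refinement of the Euler characteristic estimates that go back to
Swan~\cite{swan}.

\begin{prop}
\label{prop:inequality}
Let $K$ be a virtual knot with $l=1$, and let $M$ be a finite-dimensional
representation of $\Pi_K$ over a field. Put $h^i=\dim H^i(\Pi_K;M)$, and
let $M^m$ be the subspace fixed by the meridian. Then
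\[
h^0-h^1+h^2\le\dim M-\dim M^m .
\]
\end{prop}

\begin{proof}
Take a presentation~\eqref{eq:cyclic} from a Gauss diagram with at least
one arrow, and let $X$ be its presentation complex. Then $\chi(X)=1$. As
in~\cite[Section 5]{kim}, the $2$-cells are rectangles that fit together
cyclically to form a torus $T$. The resulting map $q\colon T\to X$ is a
bijection on open $2$-cells, and the image of $\pi_1(T)$ is generated by
$m$ and $l$.

The map $q$ induces an isomorphism on cellular $2$-cochains, so
$q^*\colon H^2(X;M)\to H^2(T;M)$ is onto. Since $l=1$, Poincar\'e duality
gives $H^2(T;M)\cong M/(m-1)M$, which has dimension $\dim M^m$.

The map $X\to K(\Pi_K,1)$ induces isomorphisms on $H^0$ and $H^1$, and an
injection on $H^2$. Because $l=1$, its composite with $q$ factors up to
homotopy through a circle. Hence $H^2(\Pi_K;M)$ lies in the kernel of
$q^*$, and
\[
h^2\le\dim H^2(X;M)-\dim M^m .
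\]
Now use $h^0-h^1+\dim H^2(X;M)=\chi(X)\dim M=\dim M$.
\end{proof}

\section{Examples}
\label{sec:examples}
\subsection{Trivial second homology without a trivial longitude}
\label{sec:counter}
Let
\[
R(a,b)=abab\,a^{3}b^{-6}\prod_{j=0}^{5}
a^{12j+9}\,b^{-(12j+12)}\,a^{-(12j+15)}\,b^{12j+18}.
\]
Apart from the first four, the exponents have absolute values
$3,6,9,\ldots,78$, each occurring once. The word is cyclically reduced, its
length is $1057$, and the sum of all its exponents is $1$. Define
\begin{align*}
H&=\langle\, a,b\mid R(a,b),\ R(b,a)\,\rangle,\\
\Pi&=\langle\, s,a\mid R(a,a^s),\ [s^2,a]\,\rangle
=H\rtimes\langle s\rangle,
\end{align*}
where $s$ interchanges $a$ and $b$.

\begin{lem}
\label{lem:aspherical}
The presentation complex of $H$ is aspherical.
\end{lem}

\begin{proof}
Consider the four cyclic words $R(a,b)^{\pm1}$ and $R(b,a)^{\pm1}$. A
syllable $a^i$ or $b^i$ with $|i|\ge3$ occurs at most once among them. So
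neither relator is a proper power, and neither is conjugate to the other or
to its inverse. For the same reason, a piece cannot contain such a syllable
together with a letter on each side of it. A piece therefore consists of
parts of two end syllables and at most four letters between them. Its
length is at most $78+4+78=160<1057/6$.

Thus the presentation satisfies $C'(1/6)$. A $C'(1/6)$ presentation with
the two properties of the relators just noted has an aspherical
complex~\cite{cch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}.]
Use the generators $s$ and $x=sa$. Modulo the normal closure of $x$ in the
free group, both $a$ and $a^s$ become $s^{-1}$. Hence $w=s\,R(a,a^s)$ lies
in that normal closure, and
\[
\Pi=\langle\, x,s\mid s=w,\ [x,s^2]=1\,\rangle .
\]
By Lemma~\ref{lem:presentation}, $\Pi$ is a virtual knot group. By
Lemma~\ref{lem:aspherical}, $H$ is torsion-free, and hence so is $\Pi$.

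Let $e_a$ and $e_b$ be the exponent sums of $a$ and $b$ in $R$. The
relation matrix of $H$ has determinant $(e_a+e_b)(e_a-e_b)$, which is odd.
So $H_1(H)$ is finite and $H_2(H)=0$. Since $H_1(\Pi)\cong\bbz$, the map
$s-1$ is surjective on $H_1(H)$, and hence injective. The Wang sequence
gives $H_2(\Pi)=0$.

Let $\zeta$ generate the multiplicative group of the field $\mathbb F_4$.
Consider the affine maps
\[
a\colon z\mapsto\zeta z,\qquad b\colon z\mapsto\zeta^{-1}z+1
\]
of $\mathbb F_4$. They satisfy $a^3=b^3=(ab)^2=(ba)^2=1$, so they define an
action of $H$. Its linear part is a character $\theta$ with
$\theta(a)=\zeta$ and $\theta(b)=\zeta^{-1}$. Put
$d_i=\dim_{\mathbb F_4}H^i(H;\theta)$. Then $d_0=0$. The action has no
fixed point, so $d_1\ge1$. By Lemma~\ref{lem:aspherical},
$d_0-d_1+d_2=1$. Therefore $d_2\ge2$.

Extend $\theta$ to the subgroup $\Pi_2=H\times\langle s^2\rangle$ of index
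two by $\theta(s^2)=1$. Let $M$ be the induced two-dimensional
representation of $\Pi$. Shapiro's lemma and the K\"unneth formula give
$h^i=d_i+d_{i-1}$. Hence
\[
h^0-h^1+h^2=d_2\ge2=\dim M .
\]

Now let $m$ be the meridian of any virtual knot with group $\Pi$. It
generates $H_1(\Pi)$, so $m=gs^i$ with $g\in H$ and $i$ odd. Thus $m$
interchanges the two $\Pi_2$-invariant lines of $M$. Conjugation by $s$
inverts $\theta$, so $m^2$ acts trivially on $M$. If $v\ne0$ lies on one of
the two lines, then $v+mv$ is a nonzero vector fixed by $m$. The inequality
of Proposition~\ref{prop:inequality} therefore fails, and the longitude is
not trivial. As $\Pi$ is torsion-free, the longitude has infinite order.
\end{proof}

\subsection{A class of order two that forces infinite second homology}
\label{sec:infinite}
The conclusion of Theorem~\ref{thm:homology} does not hold for all groups.

\begin{prop}
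There is a triple $(G,\mu,\lambda)$ with $e=2$ and
$\mathcal N(\lambda)=\{0\}$.
\end{prop}

\begin{proof}
Let $N=\bbz c_1\oplus\bbz c_2$, with the automorphism $\tau$ given by
$\tau c_1=c_1$ and $\tau c_2=c_2+2c_1$. Let
$Q=\bbz^3\rtimes SL_3(\bbz)$ act affinely on $\bbz^3$. Let $A$ be the
additive group of affine maps $\bbz^3\to N$. The group
$Q\times\langle\tau\rangle$ acts on $A$ by
$(g,\tau^i)f=\tau^i\circ f\circ g^{-1}$. The constant maps form a normal
subgroup $N$ of $E=A\rtimes(Q\times\langle\tau\rangle)$. Put
\[
G=E/N=W\rtimes(Q\times\langle\tau\rangle),\qquad
W=\operatorname{Hom}(\bbz^3,N).
\]
Define $q\in Q$ and $f_1,f_2\in A$ by
\[
q(x_1,x_2,x_3)=(x_3+1,x_1,x_2),\qquad
f_i(x_1,x_2,x_3)=(x_1+x_2+x_3)c_i .
\]
Then $qf_i=f_i-c_i$, $\tau f_1=f_1$ and $\tau f_2=f_2+2f_1$. Let
$\lambda_i\in W$ be the image of $f_i$. Set $\mu=q\tau$ and
$\lambda=\lambda_1$.

We first check that $q$ normally generates $Q$. Its commutators with
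translations include a primitive vector, whose conjugates generate
$\bbz^3$. Killing its linear part in $SL_3(\bbz)$ identifies the elementary
matrices $E_{12}$ and $E_{23}$. This kills their commutator $E_{13}$, and
hence all of $SL_3(\bbz)$.

If we kill $\mu$ in $G$, then $q=\tau^{-1}$ commutes with the image of $Q$,
so this image is abelian. It is trivial because $Q$ is perfect. Then $\tau$
and $W=[W,Q]$ die as well. Thus $\mu$ normally generates the finitely
generated group $G$. We have $G'=W\rtimes Q$ and $G/G'\cong\bbz$, so
$(\hG,t)=(G,\mu)$.

Both $q$ and $\tau$ commute with $\lambda$. Hence $\lambda\in\Lambda$ and
$\omega(\lambda)=\langle q,\lambda\rangle+\langle\tau,\lambda\rangle$. The
second term is zero, because $\lambda$ lies in the perfect subgroup
$\operatorname{Hom}(\bbz^3,\bbz c_1)\rtimes Q$ of $Z(\tau)$. Conjugation by
$\tau$ gives
$\langle q,\lambda_2\rangle=\langle q,\lambda_2\rangle
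+2\langle q,\lambda\rangle$. Therefore $2\,\omega(\lambda)=0$.

Suppose that $\rho\colon\Pi_K\to G$ realizes $\lambda$ and that
$H_2(\Pi_K)$ is finite. Since $H_1(\Pi_K)\cong\bbz$, we have
$H^2(\Pi_K;\bbz)=0$. The group $G$ acts trivially on $\bbz c_1$ and on
$N/\bbz c_1$, so $H^2(\Pi_K;N)=0$. Hence $\rho$ lifts to $E$, and $\mu$ and
$\lambda$ have commuting preimages in $E$.

A preimage of $\lambda$ has the form $f_1+c$ with $c\in N$. Any preimage of
$\mu$ conjugates it to $f_1-c_1+\tau c$. So we would need
$(\tau-1)c=c_1$, which is impossible because $(\tau-1)N=2\bbz c_1$. This
proves $\mathcal N(\lambda)=\{0\}$. In particular no classical knot
realizes $\lambda$, so $\omega(\lambda)\ne0$ and $e=2$.
\end{proof}

\end{document}
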